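\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}

\begin{document}

\title{Scalar glueball mass beyond the decoupling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A scalar glueball that realizes the trace anomaly has mass $2h_0$, where $h_0$ is its condensate, provided that it does not mix with mesons. We find what replaces this relationship at tree level in linear sigma models with arbitrary potential, mixing, quark masses and number of chiral nonets. The isosinglet scalars obey three exact sum rules, in which the pure glueball enters at mass $2h_0$ and each flavored meson at $\sqrt3$ times its own mass. We prove that the symmetries impose no other condition on the isosinglet masses and dilatation decay constants, and we obtain an optimal bound on the distance from $2h_0$ to the nearest state. The value $2h_0$ also survives mixing exactly, as a zero: in the chiral limit a flavor sum of forward meson scattering amplitudes vanishes at $s=4h_0^2$, and its slope there gives the gluon condensate. The quark mass correction to this zero is found in closed form.
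\end{abstract}
\maketitle

Gluons are expected to form colorless bound states \cite{review}, the lightest of which is a scalar according to lattice QCD \cite{lattice}. Effective Lagrangians tie this state to the trace anomaly \cite{dilaton}, and hence to the low-energy theorems of broken scale invariance \cite{NSVZ}. These ideas have been used to estimate its width \cite{EL}, to bound the mass of the lightest scalar singlet \cite{GJJS} and to estimate its mixing with quarkonia \cite{EFK}. Fariborz and Jora \cite{FJ} showed that in the generalized linear sigma model the glueball mass and condensate obey $m_h=2h_0$ for every potential, as long as the glueball is decoupled from the mesons. Away from that limit the spectrum of the model has been studied numerically, for a particular potential \cite{numerical}.

Here we remove the decoupling assumption and leave the potential arbitrary. We keep the tree approximation and the canonical kinetic terms of \cite{FJ}, but allow any number of chiral nonets
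\begin{equation}
M^{(k)}=S^{(k)}+i\phi^{(k)},\qquad M^{(k)}\to U_LM^{(k)}U_R^\dagger .
\end{equation}
The other fields are the scalar glueball $h$ and any $0^{++}$ or $0^{-+}$ chiral singlets that do not condense, such as the pseudoscalar glueball $g$. We collect all real components in a vector $\Phi$, with $\Phi\cdot\Phi=h^2+g^2+\cdots+\sum_k{\rm Tr}[M^{(k)}M^{(k)\dagger}]$, and write
\begin{eqnarray}
{\cal L}&=&-\frac12\,\partial^\mu\Phi\cdot\partial_\mu\Phi-V_0(\Phi)-V_{\rm SB},\nonumber\\
V_{\rm SB}&=&-2\,{\rm Tr}[AS^{(1)}]\equiv-J\cdot\Phi ,
\label{lag}
\end{eqnarray}
where $A={\rm diag}(A_1,A_1,A_3)$ is proportional to the quark mass matrix. The function $V_0$ is smooth near the vacuum, is invariant under SU(3)$_L\times$SU(3)$_R$, $P$ and $C$, and realizes the trace anomaly:
\begin{equation}
\Phi\cdot\nabla V_0-4V_0=H=\zeta h^4 .
\label{anomaly}
\end{equation}
The model of \cite{FJ} has two nonets and $\zeta=1$. We leave $\zeta>0$ free, since the anomaly does not fix the normalization of $H$ relative to the kinetic term.

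The vacuum is a local minimum of the potential,
\begin{equation}
v=\langle\Phi\rangle=h_0e_h+v_q,\qquad \nabla V_0(v)=J .
\label{vac}
\end{equation}
Here $e_h$ is the unit vector along $h$ and $h_0>0$. The vector $v_q$ has components $S^{(k)}={\rm diag}(\alpha^{(k)}_1,\alpha^{(k)}_1,\alpha^{(k)}_3)$, with $\alpha_1^{(1)},\alpha_3^{(1)}>0$. We define
\begin{equation}
f^2=v_q\cdot v_q,\quad H_0=\zeta h_0^4,\quad m_*^2=\frac{4H_0}{h_0^2},
\end{equation}
so that $H_0$ is the gluon condensate and $m_*=2h_0$ for $\zeta=1$.

Let ${\cal M}$, $V_3$ and $V_4$ be the second, third and fourth derivatives of $V_0$ at $v$. Let ${\cal E}$ be the space of $0^{++}$ fields invariant under the unbroken flavor group. These are the isosinglet scalars, or the flavor singlets if the vacuum is SU(3) symmetric. The space ${\cal E}$ contains $e_h$, $v_q$ and $J$, and the squared mass matrix ${\cal M}$ maps it to itself. The physical states are orthonormal eigenvectors $e_i\in{\cal E}$, with masses $m_1\le\cdots\le m_n$. Their glue fractions $Z_i$ and dilatation decay constants $F_i$ are
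\begin{equation}
Z_i=z_i^2,\qquad z_i=e_i\cdot e_h,\qquad F_i=e_i\cdot v .
\end{equation}

A specific potential shows what to expect. Take one nonet, $A=0$, $\zeta=1$ and
\begin{equation}
V_0=\frac{h^4}{4}\ln\frac{h^4}{\Lambda^4}+\rho\left({\rm Tr}[MM^\dagger]-\epsilon^2h^2\right)^2+\cdots .
\label{example}
\end{equation}
The omitted scale invariant terms give mass to the remaining mesons and vanish when $M$ is a real multiple of the unit matrix. The minimum equations give $f=\epsilon h_0$. With $\mu^2=8\rho f^2$, the matrix for $h$ and the singlet meson is
\begin{equation}
{\cal M}=\begin{pmatrix}4h_0^2+\epsilon^2\mu^2&-\epsilon\mu^2\\-\epsilon\mu^2&\mu^2\end{pmatrix}.
\end{equation}
Evaluating its characteristic polynomial at $0$ and at $4h_0^2$, we find
\begin{equation}
(m_2^2-4h_0^2)(4h_0^2-m_1^2)=m_1^2m_2^2\,\frac{f^2}{h_0^2}.
\label{two}
\end{equation}
Neither mass equals $2h_0$, but the coupling $\rho$ has dropped out of the relationship between them.

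The reason lies in the Ward identities, which we now apply to a general $V_0$. The method of differentiating them at the vacuum is that of Schechter and Ueda \cite{SU}. One derivative of (\ref{anomaly}) gives
\begin{equation}
{\cal M}v=m_*^2h_0\,e_h+3J .
\label{scale1}
\end{equation}
The $h$ component of this equation is the one used in \cite{FJ}; we shall use all of them. Its projection on $e_i$ identifies $m_i^2F_i$ as the coupling of that state to the trace of the energy-momentum tensor. A second derivative gives, for $a$ and $b$ orthogonal to $e_h$,
\begin{equation}
V_3(v,a,b)=2\,a\cdot{\cal M}b .
\label{scale2}
\end{equation}
A chiral generator $X$ acts on $\Phi$ as an antisymmetric matrix, and $\nabla V_0\cdot X\Phi=0$. The first three derivatives of this identity are
\begin{eqnarray}
{\cal M}Xv&=&XJ,\label{chi1}\\
V_3(Xv,a,\,\cdot\,)&=&(X{\cal M}-{\cal M}X)\,a,\label{chi2}\\
V_4(Xv,b,c,d)&=&-V_3(Xb,c,d)-V_3(b,Xc,d)\nonumber\\
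&&-V_3(b,c,Xd).\label{chi3}
\end{eqnarray}

We extend these formulas and the dot product complex linearly. For a traceless matrix $\tau$, the axial generator sends $(S,\phi)$ to $(-\{\tau,\phi\},\{\tau,S\})$ and the vector generator sends it to $(i[\tau,S],i[\tau,\phi])$. With $E_{ab}$ the matrix units, we need three conjugate pairs of generators, each carrying a weight $w$:
\begin{equation}
\begin{array}{llll}
X_\pi^\pm:&\text{axial},&\sqrt2\,\tau=E_{12},\,E_{21},&w=1/2,\\
X_K^\pm:&\text{axial},&\sqrt2\,\tau=E_{13},\,E_{31},&w=1,\\
X_\kappa^\pm:&\text{vector},&\sqrt2\,\tau=E_{13},\,E_{31},&w=1.
\end{array}
\end{equation}
On a nonet with $S={\rm diag}(a,a,b)$ and $\phi=0$ they give
\begin{eqnarray}
X_\pi^+X_\pi^-S&=&-a\,{\rm diag}(1,1,0),\nonumber\\
X_K^+X_K^-S&=&-\tfrac12(a+b)\,{\rm diag}(1,0,1),\nonumber\\
X_\kappa^+X_\kappa^-S&=&-\tfrac12(a-b)\,{\rm diag}(1,0,-1).
\end{eqnarray}
The weighted sum is $-S-\frac a2\,{\rm diag}(1,-1,0)$. Hence, for any $y\in{\cal E}$ with nonet part $y_q$,
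\begin{equation}
\sum_Xw_X\,X^+X^-y=-y_q+\text{(an isovector)} .
\label{casimir}
\end{equation}

The vectors $X^\pm v$ lie in the pion, kaon and $\kappa$ towers respectively. Their expansion in mass eigenstates,
\begin{equation}
X^\pm v=\sum_Pf_P\,e_P^\pm,\qquad e_P^+\cdot e_{P'}^-=\delta_{PP'},
\label{fP}
\end{equation}
defines the usual decay constants, normalized so that $f_\pi\approx92$ MeV. Let $P$ run over all three towers, with $w_P$ the weight of its tower. By (\ref{casimir}) and antisymmetry, $\sum_Xw_X\,X^+y\cdot X^-y'=y_q\cdot y_q'$ for $y,y'\in{\cal E}$. Taking $y$ and $y'$ to be $v$ or $J$, and using (\ref{chi1}), we get
\begin{eqnarray}
\textstyle\sum_Pw_Pf_P^2&=&f^2,\nonumber\\
\textstyle\sum_Pw_Pf_P^2m_P^2&=&J\cdot v_q,\nonumber\\
\textstyle\sum_Pw_Pf_P^2m_P^4&=&J\cdot J .
\label{flavored}
\end{eqnarray}
The same three numbers appear in the scalar products of $v$ and ${\cal M}v$, which follow from (\ref{scale1}):
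\begin{eqnarray}
\textstyle\sum_iF_i^2&=&h_0^2+f^2,\nonumber\\
\textstyle\sum_iF_i^2m_i^2&=&h_0^2m_*^2+3J\cdot v_q,\nonumber\\
\textstyle\sum_iF_i^2m_i^4&=&h_0^2m_*^4+9J\cdot J .
\label{singlet}
\end{eqnarray}
Comparison gives our first result. \textit{For every polynomial $p$ of degree at most two,}
\begin{equation}
\sum_iF_i^2\,p(m_i^2)=h_0^2\,p(m_*^2)+\sum_Pw_Pf_P^2\,p(3m_P^2).
\label{sumrule}
\end{equation}
We denote the right side by $L[p]$. Equation (\ref{two}) is the case $p=(x-m_1^2)(x-m_2^2)$. The case $p=x$ is known: it is the pole-saturated low-energy theorem of \cite{NSVZ,EFK}, combined with the Gell-Mann--Oakes--Renner relation. To our knowledge the full set (\ref{sumrule}), and the converse that follows, are new.

The sum rules cannot be improved. \textit{Given any model of our class, and any real numbers $\tilde F_i$ and $\tilde m_i^2\ge0$ $(i=1,\dots,n)$ obeying (\ref{sumrule}), there is another model of the class in which these are the decay constants and squared masses in ${\cal E}$. It has the same $v$, $J$ and $\zeta$, and the same mass matrix outside ${\cal E}$.}

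To prove this, note that by (\ref{sumrule}) the vectors $(\tilde F_i)$ and $(\tilde m_i^2\tilde F_i)$ of $\mathbb R^n$ have the same scalar products as $v$ and ${\cal M}v$. Some isometry $O:\mathbb R^n\to{\cal E}$ therefore maps the first pair to the second. The symmetric operator
\begin{equation}
\Delta=O\,{\rm diag}(\tilde m_i^2)\,O^T-{\cal M}|_{\cal E}
\end{equation}
then satisfies $\Delta v=0$. It remains to add $\Delta$ to the mass matrix without disturbing the symmetries.

For $\Phi$ near $v$, let $U(\Phi)v$ be the point of the chiral orbit of $v$ closest to $\Phi$. Let $\Psi(\Phi)$ be the orthogonal projection of $U(\Phi)^{-1}\Phi$ onto ${\cal E}$. The transformation $U$ is unique up to the stabilizer of $v$, which acts trivially on ${\cal E}$, so $\Psi$ is well defined. It is smooth by the tubular neighborhood theorem, and it is invariant under the chiral group, $P$ and $C$. It is homogeneous of degree one, because $U$ maximizes $\Phi\cdot Uv$ and so is unchanged when $\Phi$ is rescaled. Every $Xv$ is orthogonal to ${\cal E}$, so the derivative of $\Psi$ at $v$ is the projection onto ${\cal E}$. Consequently
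\begin{equation}
\delta V_0=\frac{h^2}{2h_0^2}\,\Psi\cdot\Delta\Psi
\end{equation}
is invariant and homogeneous of degree four, and leaves (\ref{anomaly}) intact. At $v$ it vanishes together with its gradient, and its Hessian is $\Delta$. Thus $V_0+\delta V_0$ is the required potential.

The axial anomaly can be preserved as well, by including U(1)$_A$ in the orbit. This does not enlarge the stabilizer, since $\det\langle M^{(1)}\rangle\ne0$ and nonets made of quarks have axial charge $2$ modulo $6$.

We can now say exactly which mass spectra are compatible with a given condensate. By (\ref{sumrule}) and its converse, the point $(L[x],L[x^2])/L[1]$ must lie in the convex hull of the points $(m_i^2,m_i^4)$, and nothing more is required. These points lie on a parabola. For $n\ge3$ distinct masses the edges of the hull give the necessary and sufficient conditions
\begin{eqnarray}
L\big[(x-m_k^2)(x-m_{k+1}^2)\big]&\ge&0,\quad 1\le k<n,\nonumber\\
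L\big[(x-m_1^2)(m_n^2-x)\big]&\ge&0 .
\end{eqnarray}

Two simpler consequences are useful. Define
\begin{equation}
R(x)=\sum_Pw_Pf_P^2\,(x-3m_P^2)^2=|xv_q-3J|^2 .
\end{equation}
The choice $p=(x-m_*^2)^2$ shows that
\begin{equation}
\min_i|m_i^2-m_*^2|\le\delta,\qquad \delta^2=\frac{R(m_*^2)}{h_0^2+f^2}.
\label{window}
\end{equation}
This bound is optimal whenever $\delta\le m_*^2$. Indeed $|L[x-m_*^2]|\le\delta L[1]$ by the Cauchy--Schwarz inequality, so (\ref{sumrule}) can be satisfied by two states at $m_*^2\pm\delta$. The other states can be made heavy and given $F_i=0$, and the converse supplies a potential.

Next, $p=x(m_n^2-x)$ is nonnegative on the spectrum and nowhere exceeds $m_n^4/4$. This gives $m_*^2\le m_n^2+f^2m_n^4/(16H_0)$. For $\zeta=1$ we have $16H_0=m_*^4$, so either $m_n\ge m_*$ or the last term is below $f^2$. In both cases
\begin{equation}
4h_0^2\le m_n^2+f^2 .
\label{top}
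\end{equation}

Each state also has its own mass formula. Projecting (\ref{scale1}) on $e_i$ gives
\begin{equation}
h_0z_i\,(m_*^2-m_i^2)=e_i\cdot(m_i^2v_q-3J).
\label{mass}
\end{equation}
A decoupled glueball has $e_i=e_h$, so the right side vanishes and we recover $m_h=2h_0$ for $\zeta=1$. In general the vector in parentheses is orthogonal to $e_h$, so the square of the right side is at most $(1-Z_i)R(m_i^2)$. Therefore
\begin{equation}
Z_i\le\frac{R(m_i^2)}{R(m_i^2)+h_0^2\,(m_i^2-m_*^2)^2}.
\label{glue}
\end{equation}

The right side of (\ref{mass}) can be expressed through the decay couplings $g_{iPP'}=V_3(e_i,e_P^+,e_{P'}^-)$. Equations (\ref{chi1}) and (\ref{chi2}) give
\begin{equation}
V_3(X^+v,X^-v,\,\cdot\,)=X^+X^-J-{\cal M}X^+X^-v ,
\label{vertex}
\end{equation}
and summing with (\ref{casimir}) we find
\begin{equation}
\sum_{P,P'}w_Pf_Pf_{P'}\,g_{iPP'}=e_i\cdot(m_i^2v_q-J),
\label{couplings}
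\end{equation}
where $P$ and $P'$ belong to the same tower.

By the chiral limit we shall mean $J=0$ with an SU(3) symmetric vacuum. There $X_\kappa^\pm v=0$, while $X_\pi^\pm v$ and $X_K^\pm v$ are the Goldstone modes, and $f^2=\frac32f_\pi^2$. A singlet couples equally to pions and kaons, so (\ref{mass}) and (\ref{couplings}) become
\begin{equation}
f^2g_{i\pi\pi}=m_i^2\,e_i\cdot v_q=h_0z_i\,(m_*^2-m_i^2).
\label{gpipi}
\end{equation}
Since $\Gamma_{i\to\pi\pi}=3g_{i\pi\pi}^2/(32\pi m_i)$, every singlet obeys
\begin{equation}
Z_i\,(m_i^2-m_*^2)^2=\frac{24\pi f_\pi^4\,m_i\,\Gamma_{i\to\pi\pi}}{h_0^2}.
\label{width}
\end{equation}
A narrow state with appreciable glue must therefore lie close to $m_*$, however strongly it mixes.

Although mixing moves the pole away from $m_*^2$, it leaves an exact mark at that point in meson scattering. We return to arbitrary quark masses and set $D(s)=({\cal M}-s)^{-1}$. The tree amplitude with external legs $a,b,c,d$ is
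\begin{eqnarray}
{\cal A}&=&-V_4(a,b,c,d)+V_3(a,b,\cdot)\cdot D(s)V_3(c,d,\cdot)\nonumber\\
&&+V_3(b,c,\cdot)\cdot D(t)V_3(a,d,\cdot)\nonumber\\
&&+V_3(b,d,\cdot)\cdot D(u)V_3(a,c,\cdot).
\label{tree}
\end{eqnarray}
We take $a=X^+v$ and $b=X^-v$. For $c$ and $d$ we take physical pions, that is, eigenvectors of ${\cal M}$ with eigenvalue $m_\pi^2$ and $c\cdot d=1$. With $X_\pi$ we use two neutral pions, $\phi^{(k)}\propto E_{11}-E_{22}$. With $X_K$ and $X_\kappa$ we use charged pions, $\phi^{(k)}\propto E_{12}$ in $c$ and $\phi^{(k)}\propto E_{21}$ in $d$. In all three cases $X^+c=0$. The vertex $G=V_3(c,d,\cdot)$ is symmetric in the pions and there are no fields of isospin two, so $G$ is the same isosinglet vector in all three cases.

The Ward identities (\ref{chi2}) and (\ref{chi3}) now give
\begin{eqnarray}
V_3(a,c,\cdot)&=&0,\nonumber\\
V_3(a,d,\cdot)&=&(m_\pi^2-{\cal M})X^+d,\nonumber\\
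-V_4(a,b,c,d)&=&G\cdot X^+X^-v+V_3(b,c,X^+d).
\end{eqnarray}
Inserting these and (\ref{vertex}) into (\ref{tree}), and using $1-D(s){\cal M}=-sD(s)$, we obtain
\begin{eqnarray}
{\cal A}_X(s,t)&=&G\cdot D(s)\,X^+X^-(J-sv)\nonumber\\
&&+(m_\pi^2-t)\,V_3\big(b,c,D(t)X^+d\big).
\end{eqnarray}
The second line vanishes at $t=m_\pi^2$, provided that no exchanged state is degenerate with the pion. (In an SU(3) symmetric vacuum ${\cal A}_{X_\kappa}$ is absent altogether.) By (\ref{fP}), ${\cal A}_X$ is a sum of on-shell amplitudes ${\cal A}(P\bar P'\to\pi\pi)$ at common $s$ and $t$, with coefficients $f_Pf_{P'}$. We define the flavor sum
\begin{equation}
{\cal T}(s)=\sum_{P,P'}w_Pf_Pf_{P'}\,{\cal A}(P\bar P'\to\pi\pi)\Big|_{t=m_\pi^2},
\end{equation}
and (\ref{casimir}) reduces it to
\begin{equation}
{\cal T}(s)=G\cdot D(s)\,(sv_q-J).
\label{T}
\end{equation}

The scalar and gluonic form factors of the pion contain the same propagator:
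\begin{eqnarray}
\sigma(s)&=&\langle\pi\pi|V_{\rm SB}|0\rangle=G\cdot D(s)J,\nonumber\\
\Theta(s)&=&-\langle\pi\pi|H|0\rangle=m_*^2h_0\,G\cdot D(s)e_h .
\end{eqnarray}
To relate the three functions we rewrite (\ref{scale1}) as
\begin{equation}
({\cal M}-s)v=(m_*^2-s)h_0e_h+2J-(sv_q-J)
\end{equation}
and apply $G\cdot D(s)$. The left side becomes $G\cdot v$, which equals $2m_\pi^2$ by (\ref{scale2}). This gives our second result. \textit{For all $s$, all quark masses and every potential,}
\begin{equation}
{\cal T}(s)-2\sigma(s)+2m_\pi^2=\left(1-\frac{s}{m_*^2}\right)\Theta(s).
\label{identity}
\end{equation}
The poles of $\Theta$ lie only at the $m_i^2$. Hence \textit{either an isosinglet has exactly the mass $m_*$, or}
\begin{equation}
{\cal T}(m_*^2)=2\sigma(m_*^2)-2m_\pi^2 .
\end{equation}

In the chiral limit the right side is zero, and the flavor sum contains only two forward amplitudes:
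\begin{eqnarray}
{\cal T}(s)&=&f_\pi^2\Big[\tfrac12{\cal A}(\pi^+\pi^-\to\pi^0\pi^0)\nonumber\\
&&\qquad+{\cal A}(K^+K^-\to\pi^+\pi^-)\Big]_{t=0}.
\end{eqnarray}
Equations (\ref{gpipi}) and (\ref{T}) give
\begin{eqnarray}
{\cal T}(s)&=&\frac{s}{f^2}\sum_i\frac{m_i^2\,(e_i\cdot v_q)^2}{m_i^2-s},\label{poles}\\
\Theta(s)&=&\frac{m_*^2h_0^2}{f^2}\sum_iZ_i\,\frac{m_*^2-m_i^2}{m_i^2-s}.
\end{eqnarray}
A state at exactly $m_*$ drops out of $\Theta$, so in this limit the zero is present without exception. If there is no such state, $\sum_iZ_i=1$ gives $\Theta(m_*^2)=-m_*^2h_0^2/f^2$, and (\ref{identity}) yields ${\cal T}'(m_*^2)=h_0^2/f^2$. Thus
\begin{equation}
{\cal T}(m_*^2)=0,\qquad H_0=\frac38\,f_\pi^2\,m_*^2\,{\cal T}'(m_*^2).
\label{zero}
\end{equation}
For $\zeta=1$ the zero is at $s=4h_0^2$. The second equation does not involve $\zeta$, and it expresses the gluon condensate through meson scattering alone.

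Because ${\cal T}(s)/s$ increases between its poles, there is exactly one zero between consecutive poles. The masses and couplings of the $n$ singlets therefore determine $m_*$ and $H_0$ up to at most $n-1$ choices. At small $s$, (\ref{identity}) reduces to the known low-energy theorem $\Theta(s)\simeq s$ \cite{VZ}. Its extension to all $s$, and the zero (\ref{zero}), have to our knowledge not been noticed before. As a check, the potential (\ref{example}) gives
\begin{equation}
{\cal T}(s)=\frac{m_1^2m_2^2\,s\,(1-s/4h_0^2)}{(m_1^2-s)(m_2^2-s)},
\end{equation}
whose slope at $s=4h_0^2$ is $h_0^2/f^2$ by (\ref{two}).

Numerical estimates require the flavored sums (\ref{flavored}). For orientation we set $\zeta=1$ and approximate each tower by one state, with $f_\pi=92$, $f_K=110$, $m_\pi=137$ and $m_K=496$ MeV. Equations (\ref{chi1}) and (\ref{fP}) then give $f_\kappa=f_K-f_\pi$ and $f_\kappa m_\kappa^2=f_Km_K^2-f_\pi m_\pi^2$. In GeV units,
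\begin{equation}
R(x)\approx0.0167\,x^2-0.0211\,x+0.0124 ,
\end{equation}
where the first coefficient is $f^2$. For $h_0=0.80$ GeV, Eq.~(\ref{window}) requires an isosinglet between about 1.5 and 1.7 GeV. For the same $h_0$, Eq.~(\ref{glue}) limits the glue fractions of states at 0.50, 0.98 and 1.35 GeV to 0.3\%, 0.5\% and 8\%.

If the heaviest isosinglet of the model is $f_0(1710)$, with mass 1.73 GeV, then (\ref{top}) gives $h_0<0.87$ GeV for any potential. Doubling $f^2$ would move this bound by less than 3 MeV. The values $h_0=0.887$ and $0.974$ GeV estimated in \cite{FJ} instead require a state above 1.76 and 1.94 GeV respectively. Finally, in the chiral limit, (\ref{width}) shows that a state near 1.7 GeV with $Z_i\ge1/2$ and a $\pi\pi$ width below 50 MeV lies within about 0.01 GeV of $2h_0$.

In summary, $m_h=2h_0$ is the unmixed case of relationships that hold for arbitrary mixing and quark masses. The sum rules (\ref{sumrule}) contain everything that the symmetries imply for the isosinglet masses and dilatation decay constants, and the identity (\ref{identity}) turns the mass of the pure glueball into a zero of meson scattering. Like the original relationship, these are exact statements about tree-level Lagrangians with canonical kinetic terms and not theorems about QCD itself. Loop corrections, and derivative couplings of the kind considered in \cite{GJJS}, are not included and will in general modify them.

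\begin{thebibliography}{99}

\bibitem{review}
C.~Chevalier and V.~Mathieu, arXiv:2609.16790.

\bibitem{lattice}
C.~J.~Morningstar and M.~Peardon, Phys.\ Rev.\ D {\bf 60}, 034509 (1999);
Y.~Chen {\it et al.}, Phys.\ Rev.\ D {\bf 73}, 014516 (2006).

\bibitem{dilaton}
J.~Schechter, Phys.\ Rev.\ D {\bf 21}, 3393 (1980);
A.~Salomone, J.~Schechter and T.~Tudron, Phys.\ Rev.\ D {\bf 23}, 1143 (1981);
A.~A.~Migdal and M.~A.~Shifman, Phys.\ Lett.\ B {\bf 114}, 445 (1982).

\bibitem{NSVZ}
V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B {\bf 191}, 301 (1981).

\bibitem{EL}
J.~Ellis and J.~L\'anik, Phys.\ Lett.\ B {\bf 150}, 289 (1985).

\bibitem{GJJS}
H.~Gomm, P.~Jain, R.~Johnson and J.~Schechter, Phys.\ Rev.\ D {\bf 33}, 801 (1986).

\bibitem{EFK}
J.~Ellis, H.~Fujii and D.~Kharzeev, arXiv:hep-ph/9909322.

\bibitem{FJ}
A.~H.~Fariborz and R.~Jora, ``Comment on scalar glueball mass,'' arXiv:1807.10928; see also arXiv:1807.10927.

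\bibitem{numerical}
A.~H.~Fariborz, R.~Jora and M.~Lyukova, arXiv:1810.10624;
A.~H.~Fariborz, arXiv:2508.09474.

\bibitem{SU}
J.~Schechter and Y.~Ueda, Phys.\ Rev.\ D {\bf 3}, 168 (1971); {\bf 3}, 2874 (1971). The second paper also treats scale invariance, without the anomaly. For two nonets see A.~H.~Fariborz, R.~Jora and J.~Schechter, Phys.\ Rev.\ D {\bf 72}, 034001 (2005).

\bibitem{VZ}
M.~Voloshin and V.~Zakharov, Phys.\ Rev.\ Lett.\ {\bf 45}, 688 (1980);
V.~A.~Novikov and M.~A.~Shifman, Z.\ Phys.\ C {\bf 8}, 43 (1981).

\end{thebibliography}

\end{document}
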